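\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qq}{\mathbb Q(q)}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\D}{\mathcal D}
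\newcommand{\Supp}{\mathcal S}
\newcommand{\RP}{\mathcal R}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Convex orders and quantum degree cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Fang, Fourier and Reineke that the quantum degree cone of a reduced word is its negative tight monomial cone. The result holds for all reduced words in all symmetrizable Kac--Moody types, and in an integral form: the exponents of the Levendorskii--Soibelman relations generate a free monoid, with one generator for each pair of consecutive equal letters. The proof cuts the convex order at an arbitrary position. In finite type we then use the duality between product and coproduct to study the relations one at a time. We determine their leading monomials in types $A$, $D$, $E$, and all their monomials in type $A$, for every reduced word.
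\end{abstract}
\maketitle

\section{Introduction}
The enveloping algebra of a Lie algebra has a filtration whose associated graded algebra is a polynomial ring. For the positive part $U^+$ of a quantized enveloping algebra the analogous statement involves choices. A reduced word $\bi=(i_1,\dots,i_N)$ in the Weyl group determines roots $\beta_1,\dots,\beta_N$, in convex order, and Lusztig's root vectors $E_{\beta_1},\dots,E_{\beta_N}$. By a theorem of Levendorskii and Soibelman \cite{LS}, for $r<s$,
\begin{equation}\label{LS}
E_{\beta_s}E_{\beta_r}-q^{-(\beta_r,\beta_s)}E_{\beta_r}E_{\beta_s}=\sum_{\bn}c^{rs}_{\bn}\,E^{\bn},
\qquad E^{\bn}=E_{\beta_1}^{n_1}\cdots E_{\beta_N}^{n_N},
\end{equation}
where only root vectors strictly between the positions $r$ and $s$ appear on the right. De Concini and Kac \cite{DCK} deduced that a lexicographic filtration degenerates $U^+$ to a skew polynomial ring.

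The theorem does not say which coefficients $c^{rs}_{\bn}$ are nonzero, and this information is needed as soon as one looks for filtrations indexed by integers. Following the work \cite{FFR1} in type $A$, Backhaus, Fang and Fourier \cite{BFF} attached to $\bi$ its \emph{quantum degree cone}. In its closed version it is
\begin{equation}\label{cone}
\D_{\bi}=\Big\{\bd\in\R^N\ \Big|\ d_r+d_s\geq \sum_l n_ld_l\ \text{ whenever } c^{rs}_{\bn}\neq0\Big\}.
\end{equation}
Its points are the ways of assigning degrees to the root vectors so as to obtain an algebra filtration.

Write $k^+$ for the position of the next occurrence of the letter $i_k$, and $(a_{ij})$ for the Cartan matrix. Fang, Fourier and Reineke \cite{FFR2} showed in finite type that every $\bd\in\D_{\bi}$ satisfies
\begin{equation}\label{tight}
d_k+d_{k^+}+\sum_{k<l<k^+}a_{i_li_k}d_l\ \geq\ 0\qquad\text{whenever $k^+$ exists.}
\end{equation}
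With the opposite sign, and for the transposed Cartan matrix, these are the inequalities introduced by Lusztig in his study of tight monomials \cite{Ltight}. For this reason \eqref{tight} is said to define the \emph{negative tight monomial cone}. It is conjectured in \cite{FFR2} that this cone is equal to $\D_{\bi}$. The conjecture is proved there for simply laced types and words adapted to a quiver, where Hall algebras and Auslander--Reiten theory are available; see also \cite{FG}.

We prove it for all words. Let $\be_1,\dots,\be_N$ be the standard basis of $\Z^N$, and let $\bmu_k\in\Z^N$ be the vector of coefficients of \eqref{tight}, which we call a \emph{mesh vector}. The main result is Theorem \ref{thm:main}, which reads as follows.

\begin{thmA}
Let $\bi$ be any reduced word in the Weyl group of a symmetrizable Kac--Moody algebra. The vectors $\be_r+\be_s-\bn$ with $c^{rs}_{\bn}\neq0$ generate the free commutative monoid having the mesh vectors as its basis. In particular $\D_{\bi}$ is defined by the inequalities \eqref{tight}, and none of them is redundant.
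\end{thmA}

Our approach comes from the paper of Carotenuto, Hohlweg and Papi \cite{CHP} on quantum tangent spaces. They show that the coproduct of $E_{\beta_k}$ separates the roots before $\beta_k$ from those after it. They obtain this by identifying the coefficients of the coproduct with structure constants of the product, and they detect nonzero coefficients by setting $q=1$. For Theorem A we separate the roots at \emph{every} position $k$, whether or not it is related to $r$ and $s$. A braid automorphism sends the first $k$ root vectors to the negative Borel part and leaves the others in $U^+$. Straightening a product can then only shorten its negative factor. The inequalities obtained in this way are exactly dual to the mesh vectors.

The duality of \cite{CHP} also gives information on a single relation. Put $\bn\preceq\bn'$ if $\bn'-\bn$ is a sum of mesh vectors. Call $\bn\in\N^N$ a \emph{root path} from $r$ to $s$ if it is supported strictly between $r$ and $s$, and the partial sums $-\beta_r+\sum_{l\leq k}n_l\beta_l$, for $r\leq k<s$, are all roots and end at $\beta_s$. The following statement collects Theorems \ref{thm:paths}, \ref{thm:typeA} and \ref{thm:leading}.

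\begin{thmB}
Let $\bi$ be any reduced word in a finite Weyl group, and let $r<s$.
\begin{enumerate}
\item If $\bn$ is a root path from $r$ to $s$, then $c^{rs}_{\bn}\neq0$.
\item In types $A$, $D$, $E$, the $\preceq$-maximal $\bn$ with $c^{rs}_{\bn}\neq0$ are exactly the $\preceq$-maximal root paths. In particular, the right-hand side of \eqref{LS} is zero if and only if there is no root path from $r$ to $s$.
\item In type $A$ one has $c^{rs}_{\bn}\neq0$ if and only if $\bn\prec\be_r+\be_s$, and this holds if and only if $\bn$ is a root path from $r$ to $s$.
\end{enumerate}
\end{thmB}
\noindent The first equivalence in (3) fails in type $D_4$ (Subsection \ref{sec:D4}). Outside type $A$ we do not determine all the lower terms.

Several ingredients have appeared before in other forms. Moving root vectors into the negative part by braid automorphisms is the usual way of proving \eqref{LS}; see \cite{LS,Be}. The linear forms dual to the mesh vectors are those which compute Berenstein--Zelevinsky data from Lusztig data \cite{Kam,BKT}. The mesh vectors correspond to the columns of the exchange matrix of the cluster structure on a quantum unipotent cell \cite{GLS,GY}, so that $\preceq$ is a form of Qin's dominance order \cite{Qin}. Triangularity results for that order \cite{Qin,KK} are closely related to Theorem \ref{thm:product} and Lemma \ref{lem:can} below. We know of no place where they have been applied to the conjecture, and we use no cluster theory. On the Poisson side, Elek and Lu \cite{EL} express the brackets of Bott--Samelson coordinates as sums over paths of roots, which is the semiclassical counterpart of Theorem B(1). Lu and Matviichuk \cite{LM} describe these brackets as deformations of their log-canonical terms, which is a semiclassical counterpart of Theorem A. Semiclassical results cannot exclude terms of \eqref{LS} that vanish to higher order at $q=1$. For adapted words, the terms of \eqref{LS} are governed by extensions of quiver representations, as studied by Bongartz \cite{Bon}.

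\subsection{Summary of the paper}
Sections \ref{sec:mesh} and \ref{sec:rp} deal with root systems only. The former describes the order $\preceq$ by inequalities, and the latter compares it with root paths in type $A$.

Quantum groups enter in Section \ref{sec:qg}, where we fix conventions. In Section \ref{sec:cut} we bound the monomials of an arbitrary product of root vectors. In Section \ref{sec:cone} we compute the coefficients attached to the meshes, prove Theorem A, and describe the rays of the cone. Sections \ref{sec:copro} and \ref{sec:lead} contain the proof of Theorem B.

\vskip10pt
\centerline{\large\bf Part one: convex orders}

\section{Reduced words and the mesh order}\label{sec:mesh}
\subsection{Notation}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with Kac--Moody algebra $\g$, root system $\Phi$ and Weyl group $W$. The root lattice $Q=\bigoplus_i\Z\alpha_i$ carries a $W$-invariant symmetric form with $(\alpha_i,\alpha_i)\in2\Z_{>0}$ and $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. Thus $s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. We put $\N=\{0,1,2,\dots\}$ and $Q^+=\sum_i\N\alpha_i$, and we write $\gamma\leq\gamma'$ if $\gamma'-\gamma\in Q^+$. The coefficient of $\alpha_i$ in $\gamma$ is denoted by $c_i(\gamma)$.

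Throughout, $\bi=(i_1,\dots,i_N)$ is a reduced word for an element $w\in W$, and
\[
w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}(\alpha_{i_k}).
\]
The root $w_k^{-1}\beta_l$ is negative for $l\leq k$ and positive for $l>k$. The \emph{weight} of $\bx\in\Z^N$ is $|\bx|=\sum_lx_l\beta_l$.

\subsection{Meshes}
Let $k^+$ be the least $l>k$ with $i_l=i_k$. If there is none, put $k^+=N+1$, and let $\be_{N+1}=0$. Define
\[
\bmu_k=\be_k+\be_{k^+}+\sum_{k<l<k^+}a_{i_li_k}\be_l\qquad(1\leq k\leq N).
\]
These vectors are unitriangular with respect to the standard basis, so they form a basis of $\Z^N$.

\begin{defn}
Let $M=\{k\mid k^+\leq N\}$. The \emph{mesh vectors} are the $\bmu_k$ with $k\in M$. They generate the free monoid $\Gamma=\sum_{k\in M}\N\bmu_k$. We write $\bn\preceq\bn'$ if $\bn'-\bn\in\Gamma$.
\end{defn}

To describe the dual basis, we cut a vector $\bx\in\Z^N$ after the position $k$ and put
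\[
\gamma_k(\bx)=-w_k^{-1}\Big(\sum_{l\leq k}x_l\beta_l\Big)\in Q,\qquad m_k(\bx)=c_{i_k}\big(\gamma_k(\bx)\big).
\]
Since $w_k^{-1}\beta_k=-\alpha_{i_k}$, we have
\begin{equation}\label{rec}
\gamma_0(\bx)=0,\qquad \gamma_k(\bx)=s_{i_k}\gamma_{k-1}(\bx)+x_k\alpha_{i_k}.
\end{equation}

\begin{prop}\label{prop:dual}
For every $\bx\in\Z^N$ one has $\bx=\sum_km_k(\bx)\bmu_k$. Moreover:
\begin{enumerate}
\item $|\bx|=0$ if and only if $m_k(\bx)=0$ for all $k\notin M$;
\item $\bx\in\Gamma$ if and only if $|\bx|=0$ and $\gamma_k(\bx)\in Q^+$ for all $k$.
\end{enumerate}
\end{prop}
\begin{proof}
We omit $\bx$ from the notation. By \eqref{rec}, the passage from $\gamma_{k-1}$ to $\gamma_k$ changes only the coefficient of $\alpha_{i_k}$. Therefore
\begin{equation}\label{gam}
\gamma_l=\sum_{k\leq l<k^+}m_k\alpha_{i_k}.
\end{equation}
For any $\gamma\in Q$ one has $c_i(s_i\gamma)=-c_i(\gamma)-\sum_{j\neq i}a_{ij}c_j(\gamma)$. Taking the coefficient of $\alpha_{i_l}$ in \eqref{rec} at the position $l$, and using \eqref{gam} for $\gamma_{l-1}$, we get
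\[
x_l=m_l+\sum_{k:\,k^+=l}m_k+\sum_{k:\,k<l<k^+}a_{i_li_k}m_k .
\]
The right-hand side is the $l$-th coordinate of $\sum_km_k\bmu_k$.

Next, $|\bx|=-w\gamma_N$, so (1) follows from \eqref{gam} with $l=N$. By \eqref{gam} again, all the $\gamma_l$ lie in $Q^+$ if and only if all the $m_k$ are nonnegative. This gives (2).
\end{proof}

\begin{lem}\label{lem:ends}
Let $\bn,\bn'\in\N^N$.
\begin{enumerate}
\item There is no $\bn$ with $\bn\prec\be_s$.
\item If $r<s$ and $\bn\prec\be_r+\be_s$, then $\bn$ is supported strictly between $r$ and $s$.
\item If $\bn$ and $\bn'$ are supported in an interval of positions, then the validity of $\bn\preceq\bn'$ depends only on the corresponding subword of $\bi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bx=\sum_{k\in M}m_k\bmu_k$ be a nonzero element of $\Gamma$. Its first nonzero coordinate is at $\min\{k\mid m_k>0\}$, and its last one is at $\max\{k^+\mid m_k>0\}$. These two positions are distinct, and both coordinates are positive. This gives (1) and (2). It also shows that if $\bx$ is supported in an interval, then so are the mesh vectors occurring in it. This gives (3).
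\end{proof}

\noindent{\bf Example.} In type $A_3$ let $\bi=(1,2,3,2,1,2)$, a word which is not adapted to any quiver. Its roots are
\[
\alpha_1,\quad \alpha_1+\alpha_2,\quad \alpha_1+\alpha_2+\alpha_3,\quad\alpha_3,\quad\alpha_2+\alpha_3,\quad\alpha_2 .
\]
The mesh vectors are $\bmu_1=\be_1+\be_5-\be_2-\be_4$, $\bmu_2=\be_2+\be_4-\be_3$ and $\bmu_4=\be_4+\be_6-\be_5$. The exponent vectors of weight $\alpha_1+\alpha_2+\alpha_3$ form the chain
\[
\be_3\prec\be_2+\be_4\prec\be_1+\be_5\prec\be_1+\be_4+\be_6 .
\]

\section{Root paths}\label{sec:rp}
In this section $W$ is finite.

\begin{defn}\label{def:rp}
Let $r<s$. Let $\bn\in\N^N$ be supported strictly between $r$ and $s$, with $|\bn|=\beta_r+\beta_s$. We call $\bn$ a \emph{root path} from $r$ to $s$ if
\[
\sigma_k=-\beta_r+\sum_{l\leq k}n_l\beta_l
\]
is a root for every $k$ with $r\leq k<s$. The set of these root paths is denoted by $\RP(r,s)$.
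\end{defn}

Observe that
\begin{equation}\label{sig}
w_k^{-1}\sigma_k=\gamma_k(\be_r+\be_s-\bn)\qquad(r\leq k<s).
\end{equation}
For instance, for $r\in M$ the vector $\be_r+\be_{r^+}-\bmu_r$ is a root path from $r$ to $r^+$. Indeed, in this case all the elements \eqref{sig} are equal to $\alpha_{i_r}$, by \eqref{gam}.

\begin{prop}\label{prop:A}
In type $A$, every $\bn\in\N^N$ with $\bn\prec\be_r+\be_s$ is a root path from $r$ to $s$.
\end{prop}
\begin{proof}
The vector $\bn$ has the required support by Lemma \ref{lem:ends}(2). Put $\gamma_k=\gamma_k(\be_r+\be_s-\bn)$, an element of $Q^+$. We show by induction that $\gamma_k$ is a root for $r\leq k<s$, starting from $\gamma_r=\alpha_{i_r}$.

Let $r<k<s$ and $p=i_k$. Then $\gamma_k=\gamma'-n_k\alpha_p$, where $\gamma'=s_p\gamma_{k-1}$ is a root. It is positive because $\gamma_k\in Q^+$, and it differs from $\alpha_p$ because $\gamma_{k-1}$ is positive. If $n_k=0$ we are done. Otherwise $n_k=1$ and $p$ belongs to the support of $\gamma'$, which is an interval of the Dynkin diagram. If $p$ is an end of this interval, then $\gamma_k$ is a root.

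Suppose that $p$ is not an end. Then $c_{p\pm1}(\gamma_k)=1$ and $c_p(\gamma_k)=0$. By \eqref{sig},
\[
w_k^{-1}\beta_s=\gamma_k+\sum_{k<l<s}n_l\,w_k^{-1}\beta_l ,
\]
and all the $w_k^{-1}\beta_l$ with $l>k$ are positive roots. The support of the root on the left contains $p-1$ and $p+1$, so its coefficients at $p-1$, $p$, $p+1$ are all equal to $1$. Hence some $w_k^{-1}\beta_l$ with $l>k$ involves $\alpha_p$ but neither $\alpha_{p-1}$ nor $\alpha_{p+1}$. This root must be $\alpha_p$. Then $\beta_l=w_k\alpha_p=-\beta_k$, which is impossible.
\end{proof}

\vskip10pt
\centerline{\large\bf Part two: quantum degree cones}

\section{Quantum root vectors}\label{sec:qg}
\subsection{The quantized enveloping algebra}
Let $q$ be an indeterminate and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The $\Qq$-algebra $U=U_q(\g)$ has generators $E_i$, $F_i$ and $K_\nu$, for $i\in I$ and $\nu\in Q$. We write $K_i=K_{\alpha_i}$. The relations are $K_0=1$, $K_\nu K_{\nu'}=K_{\nu+\nu'}$, the quantum Serre relations, and
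\[
K_\nu E_i=q^{(\nu,\alpha_i)}E_iK_\nu,\qquad K_\nu F_i=q^{-(\nu,\alpha_i)}F_iK_\nu,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\]
The algebra $U$ is graded by $Q$. Multiplication is a linear isomorphism $U^-\otimes U^0\otimes U^+\to U$, where the three factors are generated by the $F_i$, the $K_\nu$ and the $E_i$.

We use the braid automorphisms $T_i$ of \cite[Ch.~8]{Ja} and \cite{CHP}, which are the $T''_{i,1}$ of \cite[Ch.~37]{Lbook}. They satisfy the braid relations, so $T_v$ is defined for $v\in W$. For $j\neq i$ and $h=-a_{ij}$, with the usual notation for divided powers,
\begin{gather*}
T_i(K_\nu)=K_{s_i\nu},\qquad T_i(E_i)=-F_iK_i,\qquad T_i(F_i)=-K_i^{-1}E_i,\\
T_i(E_j)=\sum_{t=0}^h(-1)^tq_i^{-t}E_i^{(h-t)}E_jE_i^{(t)},\qquad
T_i(F_j)=\sum_{t=0}^h(-1)^tq_i^{t}F_i^{(t)}F_jF_i^{(h-t)} .
\end{gather*}
We shall also need the formulas
\begin{equation}\label{Tinv}
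T_i^{-1}(E_i)=-K_i^{-1}F_i,\qquad T_i^{-1}(F_j)=\sum_{t=0}^h(-1)^tq_i^{t}F_i^{(h-t)}F_jF_i^{(t)} .
\end{equation}

The root vectors of $\bi$ are $E_{\beta_k}=T_{w_{k-1}}(E_{i_k})$ and $F_{\beta_k}=T_{w_{k-1}}(F_{i_k})$. The monomials $E^{\bn}$ and $F^{\bn}$ are taken in increasing order, as in \eqref{LS}. The following facts are standard; see \cite[Ch.~40]{Lbook}, \cite{LS}, and \cite[\S4]{Ki} for Kac--Moody types.
\begin{enumerate}
\item[(Q1)] If $(j_1,\dots,j_p)$ is reduced and $e=\pm1$, then $T_{j_1}^e\cdots T_{j_{p-1}}^e$ maps $E_{j_p}$ into $U^+$ and $F_{j_p}$ into $U^-$.
\item[(Q2)] The $E^{\bn}$, $\bn\in\N^N$, form a basis of a subalgebra $U^+[w]$ of $U^+$, and the relations \eqref{LS} hold. If $W$ is finite and $w=w_0$, the $E^{\bn}$ and the $F^{\bn}$ are bases of $U^+$ and $U^-$.
\end{enumerate}
We say that $E^{\bn}$ \emph{occurs} in an element of $U^+[w]$ if its coefficient is nonzero, and we put
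\[
\Supp(r,s)=\{\bn\in\N^N\mid c^{rs}_{\bn}\neq0\}.
\]

\subsection{An anti-automorphism}
Let $\varphi$ be the ring anti-automorphism of $U$ which fixes all the generators and sends $q$ to $q^{-1}$. It is an involution.

\begin{lem}\label{lem:phi}
For every $k$, the element $\varphi(E_{\beta_k})$ is a nonzero scalar multiple of $E_{\beta_k}$.
\end{lem}
\begin{proof}
The $\Qq$-linear automorphism $\varphi T_i\varphi$ agrees with $T_i$ on $U^0$. The formulas above show that it sends $E_j$ to $\epsilon_jT_i(E_j)$ and $F_j$ to $\epsilon_j^{-1}T_i(F_j)$, where $\epsilon_i=q_i^{-2}$ and $\epsilon_j=(-q_i)^{-a_{ij}}$ for $j\neq i$. So $\varphi T_i(x)$ and $T_i\varphi(x)$ are proportional for homogeneous $x$. The claim follows by induction on $k$.
\end{proof}

\begin{rem}
Applying $\varphi$ to \eqref{LS} shows that $\Supp(r,s)$ does not change if monomials are written in decreasing order. Nor does it change if one uses the negative root vectors, as is done in \cite{BFF,FFR2}. Indeed, the automorphism exchanging $E_i$ with $F_i$ and $K_\nu$ with $K_{-\nu}$ sends $E_{\beta_k}$ to a multiple of $F_{\beta_k}$, by the same argument.
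\end{rem}

\subsection{The relations as derivatives}
For $a\in I$ and $z\in U^+$ there are unique elements $\partial_az,\partial'_az\in U^+$ with
\begin{equation}\label{der}
(q_a-q_a^{-1})\,[z,F_a]=K_a\,\partial_az-K_a^{-1}\,\partial'_az .
\end{equation}
On a product of generators,
\begin{equation}\label{derword}
K_a\,\partial_a(E_{j_1}\cdots E_{j_p})=\sum_{t:\,j_t=a}E_{j_1}\cdots E_{j_{t-1}}K_aE_{j_{t+1}}\cdots E_{j_p}.
\end{equation}

\begin{lem}\label{lem:rot}
Let $r<s$ and $a=i_r$. For $r<l\leq s$ let $E'_l=T_{w_r}^{-1}(E_{\beta_l})$; these are the root vectors of the word $(i_{r+1},\dots,i_s)$. Then
\[
\partial_a(E'_s)=-q^{(\beta_r,\beta_s)}(q_a-q_a^{-1})\sum_{\bn}c^{rs}_{\bn}\,E'^{\,\bn}.
\]
\end{lem}
\begin{proof}
We have $T_{w_r}^{-1}(E_{\beta_r})=-K_a^{-1}F_a$. As $\alpha_a=-w_r^{-1}\beta_r$, we also have $E'_sK_a^{-1}=q^{-(\beta_r,\beta_s)}K_a^{-1}E'_s$. Thus $T_{w_r}^{-1}$ sends the left-hand side of \eqref{LS} to $-q^{-(\beta_r,\beta_s)}K_a^{-1}[E'_s,F_a]$. It sends the right-hand side to $\sum_{\bn}c^{rs}_{\bn}E'^{\,\bn}\in U^+$. Now compare with \eqref{der}.
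\end{proof}

\section{Cutting the convex order}\label{sec:cut}
For $\gamma\in Q^+$ put $U(\gamma)=U^-_{-\gamma}U^0U^+$. By the triangular decomposition, $U=\bigoplus_\gamma U(\gamma)$. When a generator $E_i$ is moved to the right of a generator $F_j$, the latter either survives or is replaced by an element of $U^0$. Hence
\begin{equation}\label{filt}
U(\gamma)\,U(\gamma')\subseteq\bigoplus_{\delta\leq\gamma+\gamma'}U(\delta).
\end{equation}
This filtration is compatible with every cut of the convex order, in the following sense.

\begin{lem}\label{lem:cut}
For all $k$ and all $\bn\in\N^N$ one has $T_{w_k}^{-1}(E^{\bn})\in U(\gamma_k(\bn))$.
\end{lem}
\begin{proof}
For $l>k$ we have $T_{w_k}^{-1}(E_{\beta_l})=T_{i_{k+1}}\cdots T_{i_{l-1}}(E_{i_l})$, which lies in $U^+$ by (Q1). For $l\leq k$, formula \eqref{Tinv} gives
\[
T_{w_k}^{-1}(E_{\beta_l})=T_{i_k}^{-1}\cdots T_{i_{l+1}}^{-1}(-K_{i_l}^{-1}F_{i_l}).
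\]
The word $(i_k,\dots,i_l)$ is reduced, so by (Q1) this element lies in $U^-U^0$. Its weight is $w_k^{-1}\beta_l$. In $E^{\bn}$ the factors with $l\leq k$ come first. The image of their product therefore lies in $U^-_{-\gamma_k(\bn)}U^0$, and the image of the remaining factors lies in $U^+$.
\end{proof}

\begin{thm}\label{thm:product}
Let $X$ be a product of root vectors of $\bi$, in any order, in which $E_{\beta_l}$ appears $a_l$ times. If $E^{\bc}$ occurs in $X$, then $\bc\preceq\ba=(a_1,\dots,a_N)$.
\end{thm}
\begin{proof}
Write $X=\sum_{\bc}\lambda_{\bc}E^{\bc}$ and fix $k$. Lemma \ref{lem:cut}, applied to each factor of $X$, and \eqref{filt} give
\[
T_{w_k}^{-1}(X)\in\bigoplus_{\delta\leq\gamma_k(\ba)}U(\delta).
\]
By Lemma \ref{lem:cut} again, the component of $T_{w_k}^{-1}(X)$ in $U(\delta)$ is
\[
T_{w_k}^{-1}\Big(\sum_{\gamma_k(\bc)=\delta}\lambda_{\bc}E^{\bc}\Big).
\]
It vanishes only if all the $\lambda_{\bc}$ in this sum vanish. So $\lambda_{\bc}\neq0$ implies $\gamma_k(\ba-\bc)\in Q^+$, for every $k$. It also implies $|\ba-\bc|=0$, because $X$ is homogeneous. Proposition \ref{prop:dual}(2) now gives $\ba-\bc\in\Gamma$.
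\end{proof}

\section{The quantum degree cone}\label{sec:cone}
\subsection{The coefficient attached to a mesh}
We now show that every mesh vector comes from a term of \eqref{LS}. In finite type this is proved in \cite{FFR2}, and it is closely related to the quantum determinantal identities of \cite{GLS,GY}. We give a direct computation which is valid in all types.

\begin{prop}\label{prop:mesh}
Let $k\in M$, $a=i_k$ and $\bn=\be_k+\be_{k^+}-\bmu_k$, so that $n_l=-a_{i_la}$ for $k<l<k^+$. Then, up to a sign and a power of $q$,
\[
c^{k\,k^+}_{\bn}=\frac{1}{q_a-q_a^{-1}}\prod_{k<l<k^+}(q_{i_l}-q_{i_l}^{-1})^{n_l}.
\]
\end{prop}
\begin{proof}
We write $\doteq$ for equality up to a sign and a power of $q$. Let $U_J$ be the subalgebra generated by the $E_j$, $F_j$, $K_j^{\pm1}$ with $j\neq a$. For a reduced word $u=(b_1,\dots,b_p)$ not containing $a$, put $z_u=T_{b_1}\cdots T_{b_p}(E_a)$. By (Q1) this element lies in $U^+$. The coefficient of $\alpha_a$ in its weight is $1$, so $\partial_az_u$ and $\partial'_az_u$ lie in $U_J$.

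Let $p\geq1$, and put $b=b_1$, $u'=(b_2,\dots,b_p)$ and $h=-a_{ba}$. Assume that $\partial_az_u\in U^+[u]$, so that
\[
\partial_az_u=\sum_{t\geq0}E_b^t\,T_b(y_t),\qquad y_t\in U^+[u'].
\]
We claim that
\begin{equation}\label{step}
y_h\doteq(q_b-q_b^{-1})^h\,\partial_az_{u'} .
\end{equation}
The claim implies that $\partial_az_{u'}\in U^+[u']$, so it can be iterated until we reach $\partial_aE_a=1$. For $u=(i_{k+1},\dots,i_{k^+-1})$ the initial assumption holds by Lemma \ref{lem:rot}, and the same lemma then yields the proposition.

To prove \eqref{step}, note first that $z_{u'}$ commutes with $F_b$. Indeed, $T_{b_p}^{-1}\cdots T_{b_2}^{-1}(F_b)$ lies in $U^-$ by (Q1), and its weight does not involve $\alpha_a$, so it commutes with $E_a$. Using \eqref{Tinv} we obtain
\[
T_b^{-1}[z_u,F_a]=[z_{u'},T_b^{-1}F_a]=\sum_{t=0}^h(-1)^tq_b^t\,F_b^{(h-t)}[z_{u'},F_a]F_b^{(t)} .
\]
By \eqref{der}, both sides lie in $K_aU_J\oplus K_a^{-1}U_J$. Since $T_b^{-1}(K_a)=K_aK_b^h$, their components in $K_aU_J$ give
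\[
K_aK_b^h\sum_{t\geq0}(-K_b^{-1}F_b)^t\,y_t=\sum_{t=0}^h(-1)^tq_b^t\,F_b^{(h-t)}K_a(\partial_az_{u'})F_b^{(t)} .
\]
Now take components in $U(h\alpha_b)$. On the left we get $F_b^hK_ay_h$, up to a sign and a power of $q$. On the right, $(\partial_az_{u'})F_b^{(t)}$ may be replaced by $F_b^{(t)}\partial_az_{u'}$, since the other terms have lower degree in $F_b$. As $K_aF_b=q_b^hF_bK_a$, we get $F_b^hK_a\,\partial_az_{u'}$ multiplied by
\[
\sum_{t=0}^h\frac{(-1)^tq_b^{t(h+1)}}{[h-t]_{q_b}!\,[t]_{q_b}!}
=\frac{1}{[h]_{q_b}!}\prod_{j=1}^h(1-q_b^{2j})\doteq(q_b-q_b^{-1})^h .
\]
The first equality is the $q$-binomial theorem. This proves \eqref{step}.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
The monoid generated by the vectors $\be_r+\be_s-\bn$, with $r<s$ and $\bn\in\Supp(r,s)$, is $\Gamma$. Consequently
\[
\D_{\bi}=\{\bd\in\R^N\mid \bd\cdot\bmu_k\geq0\text{ for all }k\in M\},
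\]
and each of these inequalities defines a facet. All the inequalities in \eqref{cone} are strict at $\bd$ if and only if $\bd\cdot\bmu_k>0$ for all $k\in M$.
\end{thm}
\begin{proof}
If $\bn\in\Supp(r,s)$, then $E^{\bn}$ occurs in $E_{\beta_s}E_{\beta_r}$ and $\bn\neq\be_r+\be_s$. By Theorem \ref{thm:product}, $\be_r+\be_s-\bn$ is a nonzero element of $\Gamma$. By Proposition \ref{prop:mesh}, every mesh vector is of this form. The remaining assertions follow, since the mesh vectors are linearly independent.
\end{proof}

\begin{rem}
In finite type the coefficients of \eqref{LS} have no poles outside $0$ and the roots of unity \cite{Lroots}. The coefficient in Proposition \ref{prop:mesh} has no zeros outside this set. So Theorem \ref{thm:main} remains true when $q$ is specialized to any nonzero complex number which is not a root of unity.
\end{rem}

\noindent{\bf Example.} Taking $\bd=(1,\dots,1)$, we see that all the monomials in all the relations \eqref{LS} have at most two factors if and only if $\sum_{k<l<k^+}|a_{i_li_k}|\leq2$ for every $k\in M$.

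\subsection{Rays and filtrations}
For $\bd\in\R^N$, filter $U^+[w]$ by the subspaces spanned by the $E^{\bn}$ with $\bd\cdot\bn\leq t$. By Theorems \ref{thm:product} and \ref{thm:main}, this is an algebra filtration if and only if $\bd\in\D_{\bi}$. In that case the root vectors $q$-commute in the associated graded algebra if and only if $\bd$ lies in the interior of $\D_{\bi}$. We can now list all these filtrations.

For a linear form $\chi\colon Q\to\R$, define $\bd^\chi\in\R^N$ by
\[
d^\chi_l=\max\{0,-\chi(\beta_l)\}.
\]
Let $\chi_k=c_{i_k}\circ w_k^{-1}$ be the $k$-th chamber coweight of $\bi$.

\begin{cor}\label{cor:rays}
Every $\bd\in\R^N$ can be written as
\[
\bd=\sum_{k\in M}t_k\,\bd^{\chi_k}+\big(\psi(\beta_1),\dots,\psi(\beta_N)\big),
\]
where $\psi$ is a linear form on $Q$, and necessarily $t_k=\bd\cdot\bmu_k$. Thus $\bd\in\D_{\bi}$ if and only if all the $t_k$ are nonnegative. The vector $\sum_{k=1}^N\bd^{\chi_k}$ has positive integer coordinates and lies in the interior of $\D_{\bi}$.
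\end{cor}
\begin{proof}
We have $\chi_k(\beta_l)\leq0$ for $l\leq k$ and $\chi_k(\beta_l)\geq0$ for $l>k$. Hence $\bd^{\chi_k}\cdot\bx=m_k(\bx)$. By Proposition \ref{prop:dual}, the $\bd^{\chi_k}$ form the basis dual to the $\bmu_k$, and those with $k\notin M$ span the linear functions of $|\bx|$. The last assertion holds because $d^{\chi_l}_l=1$.
\end{proof}

The filtrations on the rays of the cone do not depend on the reduced word.

\begin{prop}
Let $\chi=\lambda\circ v^{-1}$, where $v\in W$ and $\lambda\colon Q\to\R$ is linear and nonnegative on $Q^+$. The subspaces
\[
\mathcal F^\chi_t=T_v\Big(\bigoplus_{\lambda(\gamma)\leq t}U(\gamma)\Big)
\]
form an algebra filtration of $U$ which depends only on $\chi$. If $v=w_k$, it induces on $U^+[w]$ the filtration attached to $\bd^\chi$.
\end{prop}
\begin{proof}
For $v=e$ this is the filtration in which $F_j$ has degree $\lambda(\alpha_j)$ and the other generators have degree zero. If $\lambda(\alpha_b)=0$, then $T_b^{\pm1}$ does not raise the degree of any generator, so it preserves this filtration. The reflections $s_b$ of this kind generate the stabilizer $W_\lambda$ of $\lambda$, and $\chi$ determines both $\lambda$ and the coset $vW_\lambda$ \cite[Prop.~3.12]{Kac}. We may therefore replace $v$ by the shortest element of this coset, which proves the first claim. The second follows from Lemma \ref{lem:cut}, because $\lambda(\gamma_k(\bn))=\bd^\chi\cdot\bn$.
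\end{proof}

\section{The coproduct and root paths}\label{sec:copro}
From now on $\g$ is finite-dimensional.

\subsection{The Drinfeld pairing}
We use the coproduct of \cite{CHP}, for which $\Delta(E_i)=E_i\otimes K_i+1\otimes E_i$. By \eqref{derword}, the part of $\Delta(z)$ whose left factor has weight $\alpha_a$ is $E_a\otimes K_a\partial_az$. Lemma \ref{lem:rot} thus identifies the $c^{rs}_{\bn}$ with coefficients of the coproduct of a root vector. As in \cite{CHP}, we turn these into coefficients of a product.

The Drinfeld pairing $\pair{\cdot}{\cdot}\colon U^+\times U^-\to\Qq$ has the following properties; see \cite[Prop.~8.4, Lemma~8.6, Prop.~8.7]{CHP} and \cite[Prop.~38.2.3]{Lbook}.
\begin{enumerate}
\item[(P1)] The spaces $U^+_\nu$ and $U^-_{-\nu'}$ are orthogonal for $\nu\neq\nu'$. Moreover $\pair11=1$, and $\pair{z}{F_ay}=\kappa_a\pair{\partial_az}{y}$ with $\kappa_a\in\Qq^\times$.
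\item[(P2)] For every reduced word for $w_0$, one has $\pair{E^{\ba}}{F^{\bb}}\neq0$ if and only if $\ba=\bb$.
\end{enumerate}
We write $F^{(\bn)}$ for the ordered product of the divided powers of the negative root vectors. For a reduced word for $w_0$, these elements form a basis of Lusztig's $\Z[q,q^{-1}]$-form of $U^-$. At $q=1$ they become the corresponding ordered monomials in a basis of root vectors of $\mathfrak n^-$ \cite{Lroots}.

Fix $r<s$ and put $a=i_r$. Extend $(i_{r+1},\dots,i_s)$ to a reduced word $\bi'$ for $w_0$, whose positions we number starting from $r+1$. Denote its roots and root vectors by $\beta'_l$, $E'_l$ and $F'_l$. Then $\beta'_l=w_r^{-1}\beta_l$ for $r<l\leq s$. A vector supported strictly between $r$ and $s$ can be regarded as an exponent vector for either word. Define a linear form on $U^-$ by
\[
\Lambda(y)=\text{the coefficient of $F'_s$ in the expansion of $F_ay$ in the basis }\{F'^{\,(\bm)}\}.
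\]

\begin{prop}\label{prop:transfer}
For an exponent vector $\bn$ of $\bi'$, the Laurent polynomial $\Lambda(F'^{\,(\bn)})$ is nonzero if and only if $\bn$ is supported strictly between $r$ and $s$ and belongs to $\Supp(r,s)$.
\end{prop}
\begin{proof}
By (P2), $\Lambda(F'^{\,(\bn)})$ is a nonzero multiple of $\pair{E'_s}{F_aF'^{\,\bn}}$. By (P1) this equals $\kappa_a\pair{\partial_aE'_s}{F'^{\,\bn}}$. By (P2) again, the latter is nonzero if and only if $E'^{\,\bn}$ occurs in $\partial_aE'_s$. We conclude by Lemma \ref{lem:rot}.
\end{proof}

\subsection{The classical limit}
The next computation extends that of \cite[Prop.~10.2]{CHP}, which treats products of three root vectors.

\begin{prop}\label{prop:classical}
Let $\bn$ be supported strictly between $r$ and $s$, with $|\bn|=\beta_r+\beta_s$. The value of $\Lambda(F'^{\,(\bn)})$ at $q=1$ is nonzero if and only if $\bn\in\RP(r,s)$.
\end{prop}
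\begin{proof}
Let $f'_l$ and $f_a$ be the specializations of $F'_l$ and $F_a$ in $\mathfrak n^-$. Up to factorials, the value in question is the coefficient of $f'_s$ in $f_ag_1\cdots g_p$. Here $g_1,\dots,g_p$ lists the $f'_l$ in increasing order, each one $n_l$ times.

The $f'_l$ with $l<s$ span a Lie subalgebra $\mathfrak m$, because their roots form an inversion set. By the Poincar\'e--Birkhoff--Witt theorem, the right ideal $\mathfrak m\,U(\mathfrak n^-)$ is spanned by the ordered monomials involving at least one of them. Thus $f'_s$ has coefficient zero in every element of this ideal. Put $x_0=f_a$ and $x_t=[x_{t-1},g_t]$. Since $g_t\in\mathfrak m$,
\[
x_{t-1}g_tg_{t+1}\cdots g_p\equiv x_tg_{t+1}\cdots g_p\pmod{\mathfrak m\,U(\mathfrak n^-)} .
\]
So the required coefficient is that of $f'_s$ in $x_p$. The element $x_p$ has weight $-\beta'_s$, and so it is a multiple of $f'_s$.

Now $x_p\neq0$ if and only if the weights of $x_0,\dots,x_p$ are all roots. After the factors $f'_l$ with $l\leq k$ have been used, the weight is $-w_r^{-1}\sigma_k$, in the notation of Definition \ref{def:rp}. Hence $x_p\neq0$ implies that $\bn$ is a root path. Conversely, suppose that all the $\sigma_k$ are roots. The other weights are nonzero and lie on root strings between two consecutive elements $-w_r^{-1}\sigma_k$. They are roots, since root strings are unbroken.
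\end{proof}

Propositions \ref{prop:transfer} and \ref{prop:classical} give the lower bound in the next theorem, and Theorem \ref{thm:product} gives the upper bound.

\begin{thm}\label{thm:paths}
For every reduced word in a finite Weyl group and all $r<s$,
\[
\RP(r,s)\subseteq\Supp(r,s)\subseteq\{\bn\in\N^N\mid\bn\prec\be_r+\be_s\}.
\]
\end{thm}

Together with Proposition \ref{prop:A}, this settles the case of type $A$.

\begin{thm}\label{thm:typeA}
In type $A$, the three sets in Theorem \ref{thm:paths} are equal.
\end{thm}

\subsection{\texorpdfstring{An example in type $D_4$}{An example in type D4}}\label{sec:D4}
The second inclusion can be strict. Let $\alpha_2$ be the central simple root of $D_4$, and let $\bi=(1,2,3,2,4,2,1,3,2)$. In the standard coordinates its roots are
\[
\varepsilon_1-\varepsilon_2,\ \ \varepsilon_1-\varepsilon_3,\ \ \varepsilon_1-\varepsilon_4,\ \ \varepsilon_3-\varepsilon_4,\ \ \varepsilon_1+\varepsilon_3,\ \ \varepsilon_1+\varepsilon_4,\ \ \varepsilon_1+\varepsilon_2,\ \ \varepsilon_3+\varepsilon_4,\ \ \varepsilon_2+\varepsilon_3 .
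\]
One checks that $\be_1+\be_9-\be_4-\be_6=\bmu_1+\bmu_2+\bmu_3+\bmu_6$, so $\be_4+\be_6\prec\be_1+\be_9$. We claim that nevertheless $\be_4+\be_6\notin\Supp(1,9)$.

Let $\mathbf j=(1,3,2,3,4,2,1,3,2)$. The two words have the same root vectors at the positions $1,5,6,7,8,9$. At the positions $2,3,4$ they give two bases of the image under $T_1$ of the algebra generated by $E_2$ and $E_3$. The subspace of weight $\alpha_3$ of this image is a line. It contains the fourth root vector of $\bi$ and the second root vector of $\mathbf j$. So $\be_4+\be_6$ lies in $\Supp(1,9)$ for $\bi$ if and only if $\be_2+\be_6$ lies in $\Supp(1,9)$ for $\mathbf j$. The latter is excluded by Theorem \ref{thm:product} and Proposition \ref{prop:dual}, since for $\mathbf j$
\[
\gamma_2(\be_1+\be_9-\be_2-\be_6)=\alpha_1-\alpha_3\notin Q^+ .
\]

\section{Leading terms in simply laced types}\label{sec:lead}
In this section $\g$ is of type $A$, $D$ or $E$. We use positivity to show that a maximal term of \eqref{LS} cannot disappear in the limit of Proposition \ref{prop:classical}.

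Let $y\mapsto\bar y$ be the ring automorphism of $U^-$ which fixes the $F_i$ and inverts $q$. Fix a reduced word for $w_0$. We need two properties of the canonical basis.
\begin{enumerate}
\item[(C1)] The coefficient of $F^{(\bn)}$ in $\overline{F^{(\bn)}}$ is $1$. The canonical basis consists of bar-invariant elements $b(\bn)\in F^{(\bn)}+\sum_{\bm\neq\bn}q\Z[q]F^{(\bm)}$; see \cite{Lcan,Sa,Ti}.
\item[(C2)] The coefficients of $F_a\,b(\bn)$ in the canonical basis lie in $\N[q,q^{-1}]$; see \cite[Thm.~14.4.13]{Lbook}.
\end{enumerate}
The following refinement of (C1) is parallel to the triangularity results of \cite{Qin,KK}. We derive it from Theorem \ref{thm:product}.

\begin{lem}\label{lem:can}
If $F^{(\bm)}$ occurs in $b(\bn)$, then $\bm\succeq\bn$.
\end{lem}
\begin{proof}
We first treat the bar involution. By (P1) and \eqref{derword}, for two words of the same weight $\nu$,
\[
\pair{E_{j_1}\cdots E_{j_p}}{F_{h_1}\cdots F_{h_p}}=\kappa_{j_1}\cdots\kappa_{j_p}\sum_\pi q^{-\mathrm{inv}(\pi)} .
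\]
Here $\pi$ runs over the permutations matching the letters of the two words, and $\mathrm{inv}(\pi)$ is the sum of $(\alpha_{j_t},\alpha_{j_{t'}})$ over the pairs $t<t'$ inverted by $\pi$. Reversing the first word exchanges inverted and noninverted pairs, and the sum over all pairs depends only on $\nu$. It follows that there is $u_\nu\in\Qq^\times$ such that
\[
\pair{x}{\bar y}=u_\nu\,\overline{\pair{\varphi(x)}{y}}\qquad(x\in U^+_\nu,\ y\in U^-_{-\nu}).
\]
By Lemma \ref{lem:phi}, $\varphi(E^{\bm})$ is a multiple of the product of the same root vectors in the reverse order. By Theorem \ref{thm:product} it involves only monomials $E^{\bc}$ with $\bc\preceq\bm$. Hence, by (P2), $F^{(\bm)}$ occurs in $\overline{F^{(\bc)}}$ only if $\bc\preceq\bm$.

Now write $b(\bn)=\sum_{\bm}p_{\bm}F^{(\bm)}$. Suppose that $p_{\bm}\neq0$ for some $\bm\not\succeq\bn$, and take such an $\bm$ minimal. Then $p_{\bc}=0$ for all $\bc\prec\bm$, for otherwise $\bn\preceq\bc\prec\bm$. Comparing the coefficients of $F^{(\bm)}$ in $b(\bn)=\overline{b(\bn)}$, we get $p_{\bm}=\overline{p_{\bm}}$. As $p_{\bm}\in q\Z[q]$, this forces $p_{\bm}=0$, a contradiction.
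\end{proof}

\begin{thm}\label{thm:leading}
For every reduced word in type $A$, $D$ or $E$ and all $r<s$, the sets $\Supp(r,s)$ and $\RP(r,s)$ have the same $\preceq$-maximal elements.
\end{thm}
\begin{proof}
Both sets are finite, and $\RP(r,s)\subseteq\Supp(r,s)$. So it suffices to prove that a maximal element $\bn$ of $\Supp(r,s)$ is a root path. We use the word $\bi'$ and the form $\Lambda$ of Section \ref{sec:copro}, and we label the canonical basis by means of $\bi'$.

Let $\bm\succ\bn$ in the mesh order of $\bi'$. If $\Lambda(F'^{\,(\bm)})$ were nonzero, Proposition \ref{prop:transfer} would give $\bm\in\Supp(r,s)$. Lemma \ref{lem:ends}(3) would then give $\bm\succ\bn$ for the word $\bi$, against the choice of $\bn$. So $\Lambda(F'^{\,(\bm)})=0$. By Lemma \ref{lem:can} and Proposition \ref{prop:transfer},
\[
\Lambda(b(\bn))=\Lambda(F'^{\,(\bn)})\neq0 .
\]

By Lemmas \ref{lem:can} and \ref{lem:ends}(1), the only element of the canonical basis in which $F'_s$ occurs is $b(\be_s)$, and there its coefficient is $1$. Thus $\Lambda(b(\bn))$ is the coefficient of $b(\be_s)$ in $F_a\,b(\bn)$, and it lies in $\N[q,q^{-1}]$ by (C2). Being nonzero, it does not vanish at $q=1$. Proposition \ref{prop:classical} shows that $\bn$ is a root path.
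\end{proof}

\begin{cor}
In types $A$, $D$, $E$, the right-hand side of \eqref{LS} is zero if and only if $\RP(r,s)$ is empty. Otherwise, for every $\bd\in\D_{\bi}$, its degree in the filtration attached to $\bd$ is $\max\{\bd\cdot\bn\mid\bn\in\RP(r,s)\}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:leading}, every element of $\Supp(r,s)$ lies below a root path, and root paths belong to $\Supp(r,s)$. By Theorem \ref{thm:main}, the function $\bn\mapsto\bd\cdot\bn$ is increasing for $\preceq$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFF} T. Backhaus, X. Fang, G. Fourier, \emph{Degree cones and monomial bases of Lie algebras and quantum groups}, Glasg. Math. J. 59 (2017); arXiv:1605.00417.
\bibitem{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014).
\bibitem{Be} J. Beck, \emph{Convex bases of PBW type for quantum affine algebras}, Comm. Math. Phys. 165 (1994).
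\bibitem{Bon} K. Bongartz, \emph{On degenerations and extensions of finite dimensional modules}, Adv. Math. 121 (1996).
\bibitem{CHP} A. Carotenuto, C. Hohlweg, P. Papi, \emph{Convex orders in root systems and quantum tangent spaces}, arXiv:2610.35091.
\bibitem{DCK} C. De Concini, V. G. Kac, \emph{Representations of quantum groups at roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990.
\bibitem{EL} B. Elek, J.-H. Lu, \emph{Bott--Samelson varieties and Poisson Ore extensions}, Int. Math. Res. Not. (2021).
\bibitem{FFR1} X. Fang, G. Fourier, M. Reineke, \emph{PBW-type filtration on quantum groups of type $A_n$}, J. Algebra 449 (2016).
\bibitem{FFR2} X. Fang, G. Fourier, M. Reineke, \emph{Cones from quantum groups to tropical flag varieties}, arXiv:1911.11828.
\bibitem{FG} X. Fang, M. Gorsky, \emph{Exact structures and degeneration of Hall algebras}, Adv. Math. 398 (2022).
\bibitem{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Cluster structures on quantum coordinate rings}, Selecta Math. 19 (2013).
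\bibitem{GY} K. R. Goodearl, M. T. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. 247 (2017).
\bibitem{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.
\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem{Kam} J. Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010).
\bibitem{KK} M. Kashiwara, M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. 155 (2019).
\bibitem{Ki} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. 52 (2012).
\bibitem{LS} S. Levendorskii, Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. 139 (1991).
\bibitem{LM} J.-H. Lu, M. Matviichuk, \emph{Deformations of $T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, preprint, 2025.
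\bibitem{Lcan} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990).
\bibitem{Lroots} G. Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata 35 (1990).
\bibitem{Lbook} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.
\bibitem{Ltight} G. Lusztig, \emph{Tight monomials in quantized enveloping algebras}, Israel Math. Conf. Proc. 7 (1993).
\bibitem{Qin} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. 166 (2017); arXiv:1501.04085.
\bibitem{Sa} Y. Saito, \emph{PBW basis of quantized universal enveloping algebras}, Publ. Res. Inst. Math. Sci. 30 (1994).
\bibitem{Ti} P. Tingley, \emph{Elementary construction of Lusztig's canonical basis}, Contemp. Math. 683 (2017).
\end{thebibliography}

\end{document}
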